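\documentclass[pre,amsmath,amssymb,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sw}{\mathsf{s}}
\newcommand{\sz}{\sigma^z}
\newcommand{\sx}{\sigma^x}

\begin{document}

\title{Algebraic relaxation of OTOCs without ETH:\\ a general bound and the exact diffusive law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It has been argued, from locality and the eigenstate thermalization hypothesis (ETH), that a conserved quantity prevents out-of-time-ordered correlators (OTOCs) in a chain from relaxing faster than $1/t$. We remove ETH and sharpen the exponent. For any dynamics with a local conserved quantity, we bound from below an average of OTOCs, over probes of logarithmic size, by the inverse of the volume over which that quantity has spread. For number-conserving Haar-random circuits with one qubit and one neutral qudit per site, and for every qudit dimension $q\ge2$, we determine the leading relaxation of any two local traceless observables. The circuit-averaged OTOC equals $(\langle AQ\rangle^2\langle B^2\rangle+\langle BQ\rangle^2\langle A^2\rangle)/\sqrt{4\pi t}+O(1/t)$, where $Q$ is the charge, and it decays exponentially if both observables are charged. The proof uses no large-$q$ expansion and no hydrodynamic assumption. It rests on a supercritical percolation process contained in the averaged operator dynamics and on a bound on operator backflow.
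\end{abstract}

\maketitle
\setcounter{secnumdepth}{2}

Out-of-time-ordered correlators (OTOCs) measure how a local operator ceases to commute with other local operators under many-body dynamics. In Haar-random circuits without symmetry their average is exactly computable, and it relaxes exponentially behind a ballistic front \cite{NVH,KRPS}. Conservation laws change this picture. Huang, Brand\~ao and Zhang found that, in a chain of $L$ sites obeying the eigenstate thermalization hypothesis (ETH), the OTOC saturates at a value of order $1/L$ \cite{HBZ}. Balachandran, Benenti, Casati and Poletti replaced $L$ by the width of the light cone and concluded that the OTOC relaxes no faster than $1/t$ \cite{BBCP} (see also \cite{BP}). Besides ETH, their argument assumes that the OTOC at a finite time cannot fall below the saturation value of a finite system. This is not automatic, since an OTOC need be neither monotone nor positive.

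The true law in a diffusive chain is expected to be $t^{-1/2}$. Khemani, Vishwanath and Huse \cite{KVH} and Rakovszky, Pollmann and von Keyserlingk \cite{RPK} obtained it for number-conserving random circuits from a limit of infinite local dimension, hydrodynamic arguments and numerics. It also appears in holography \cite{CS} and in recent effective field theories for OTOCs \cite{MWPD,BJMM}. To our knowledge it has not been proved for these circuits at any finite local dimension. There, non-conserved operators can flow back into the conserved sector \cite{KVH,backflow}, and the two-replica statistical model has weights of both signs.

In this work we first prove a version of the bound of Ref.~\cite{BBCP} that needs no ETH. It holds at each time, for Hamiltonian, periodic and aperiodic dynamics, and it replaces the light-cone volume by the volume over which the conserved quantity has actually spread. In exchange, the second operator is averaged over a region of logarithmic size.

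Our main result concerns fixed local operators in the circuits of Ref.~\cite{KVH}. For every qudit dimension $q\ge2$ we prove the $t^{-1/2}$ law for the circuit average, with its amplitude for arbitrary local observables and with an error bound. The picture of a conserved component that slowly emits non-conserved operators comes from Refs.~\cite{KVH,RPK}. What we add is rigorous control of the emitted operators. The result does not cover the pure qubit circuit, $q=1$.

Section~\ref{sec:def} fixes the notation and Sec.~\ref{sec:general} gives the general bound. In Sec.~\ref{sec:circuits} we state the main theorem and reduce it to an estimate on non-conserved operators, which is proved in Sec.~\ref{sec:noncons}. Section~\ref{sec:concl} lists what remains open. Two appendices contain the random-walk estimates.

\section{Definitions and method}\label{sec:def}

We write $\langle X\rangle$ for the normalized trace and $\|X\|$ for the operator norm. Operators form a Hilbert space $\cK$ with $(X|Y)=\langle X^\dagger Y\rangle$ and norm $\|X\|_2$. For Hermitian $A$ and $B$ the infinite-temperature OTOC is
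\begin{equation}
F^{AB}(t)=\langle A(t)BA(t)B\rangle .
\end{equation}
The overlaps with the conserved quantity $Q$ are $a=\langle AQ\rangle$ and $b=\langle BQ\rangle$. Positive constants $c,C$ may change from line to line.

In the circuit, each site $y\in\mathbb Z$ carries a qubit and a qudit, $\mathbb C^2\otimes\mathbb C^q$, and $Q=\sum_y\sz_y$. Layer $s$ consists of the gates $g=(x,s)$ with $x\equiv s\pmod 2$, acting on the sites $x,x+1$. Let $P_0,P_1,P_2$ project these two sites on the sectors with $0,1,2$ spins up. The gates $U_g$ are independent, and each is Haar distributed in the group ${\rm U}(q^2)\times{\rm U}(2q^2)\times{\rm U}(q^2)$ of unitaries commuting with the $P_j$. We number the layers in the order in which they act on $A$, so that $A(s)=U_s^\dagger A(s-1)U_s$ with $U_s$ the product of the gates of layer $s$. All operators have finite support, so only finitely many gates matter.

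The one-gate average $\Pi_gX=\E\,U_g^\dagger XU_g$ is an orthogonal projection in $\cK$. On the two sites its range is spanned by $P_0,P_1,P_2$. The layer average $M_s=\prod_x\Pi_{(x,s)}$ therefore maps every operator to a function of the $\sz_y$. On such functions
\begin{equation}
\Pi_g=\tfrac12(1+\sw_g),\label{eq:swap}
\end{equation}
where $\sw_g=\sw_{x,x+1}$ and $\sw_{yz}$ exchanges the sites $y$ and $z$.

For second moments we put $[X]=|X)(X|$ and call a positive operator $\rho=\sum_i[X_i]$ on $\cK$ an \emph{ensemble}. Its trace on $\cK$ is $\Tr\rho=\sum_i\|X_i\|_2^2$. A gate acts through the channel $\cE_g[X]=\E[U_g^\dagger XU_g]$, and a layer through $\cE_s=\prod_x\cE_{(x,s)}$. Define a bilinear form on ensembles by
\begin{equation}
\Omega([X],[Y])=\langle XYX^\dagger Y^\dagger\rangle .
\end{equation}
The Haar measure is invariant under inversion, so
\begin{equation}
\E F^{AB}(t)=\Omega(\cE_t\cdots\cE_1[A],[B]),\qquad \Omega(\cE_s\rho,\rho')=\Omega(\rho,\cE_s\rho').\label{eq:adj}
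\end{equation}

\section{Emergence of algebraic relaxation}\label{sec:general}

In this section only, consider spins $1/2$ on a $d$-dimensional lattice and any unitary evolution conserving $Q=\sum_yQ_y$. The $Q_y$ are Hermitian, traceless, uniformly bounded and of finite range. They may be densities of energy or of charge. There is then a constant $\chi$ with $\|\sum_{y\in\Lambda}Q_y\|_2^2\le\chi|\Lambda|$ for every set $\Lambda$.

Let $A$ be local and Hermitian, with $\|A\|\le1$ and $a\neq0$. Conservation gives $\sum_y\langle A(t)Q_y\rangle=a$. Define $L(t)$ as the smallest size of a set $\Lambda$ such that
\begin{equation}
\Big|\sum_{y\in\Lambda}\langle A(t)Q_y\rangle\Big|\ge\frac{|a|}{2}.
\end{equation}
For bounded finite-range interactions, time dependent or not, the Lieb-Robinson bound \cite{LR} gives $L(t)\le C(1+t)^d$. If the two-point function spreads diffusively, $L(t)$ is of order $t^{d/2}$.

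\begin{theorem}\label{thm:general}
Fix $t$. Let $R_1,R_2$ be disjoint sets of $k$ spins each, such that no $Q_y$ acts on both and $4^k\ge32\chi L(t)/a^2$. For at least one of the two sets, the average over its non-identity Pauli strings $B$ satisfies
\begin{equation}
\frac1{4^k-1}\sum_{B\ne1}F^{AB}(t)\ge\frac{a^2}{32\chi L(t)} .
\end{equation}
\end{theorem}

\begin{proof}
Take an optimal $\Lambda$ and split it as $\Lambda_1\cup\Lambda_2$, so that the terms in $\Lambda_i$ act trivially on $R_i$. For one value of $i$, the operator $Q'=\sum_{y\in\Lambda_i}Q_y$ obeys $|\langle A(t)Q'\rangle|\ge|a|/4$. The map $\mathcal DX=4^{-k}\sum_BBXB$, summed over all Pauli strings on $R_i$, projects orthogonally on the operators acting trivially on $R_i$. It fixes $Q'$, so
\begin{equation}
4^{-k}\sum_BF^{AB}(t)=\|\mathcal DA(t)\|_2^2\ge\frac{\langle A(t)Q'\rangle^2}{\|Q'\|_2^2}\ge\frac{a^2}{16\chi L(t)} .\label{eq:mazur}
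\end{equation}
The term $B=1$ contributes at most $4^{-k}\le a^2/[32\chi L(t)]$ to the left side. Subtracting it proves the claim.
\end{proof}

The equality in Eq.~(\ref{eq:mazur}) is the operator-averaging identity of Ref.~\cite{Hosur}, and the first inequality is of Mazur type \cite{Mazur}. Mazur bounds on residual late-time values are studied in Ref.~\cite{MW}. The point here is that $k=O(\log t)$ spins suffice to remove the identity term at a finite time. In a chain this proves the $1/t$ bound for such probes, and diffusion improves it to $t^{-1/2}$.

For a prescribed pair of operators, locality and conservation alone give no positive bound. With trivial dynamics, $A=(\sz_0+\sx_0)/\sqrt2$ and $B=\sz_0$ both overlap with the magnetization, yet $F^{AB}=0$. We therefore turn to a model in which scrambling can be proved.

\section{Number-conserving circuits}\label{sec:circuits}

\subsection{The relaxation law}

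\begin{theorem}\label{thm:main}
For every $q\ge2$ and $r\ge0$ there are $v,c,C>0$ with the following property. Let $t\ge1$ and $|x_0|\le vt$. Let $A$ and $B$ be traceless Hermitian operators of norm at most $1$, supported on $[-r,r]$ and $[x_0-r,x_0+r]$ respectively.

(a) The averaged OTOC obeys
\begin{equation}
\left|\E F^{AB}(t)-\frac{a^2\langle B^2\rangle+b^2\langle A^2\rangle}{\sqrt{4\pi t}}\right|\le C\left(\frac1t+\frac{|x_0|}{t^{3/2}}\right).\label{eq:main}
\end{equation}

(b) If $A$ and $B$ are both orthogonal to every operator that commutes with $Q$, then $|\E F^{AB}(t)|\le Ce^{-ct}$.
\end{theorem}

For the three pairs considered in Ref.~\cite{BBCP}, at any fixed separation, this gives
\begin{equation}
\E F^{\sz\sz}=\frac1{\sqrt{\pi t}}+O(t^{-1}),\qquad
\E F^{\sz\sx}=\frac1{2\sqrt{\pi t}}+O(t^{-1}),\qquad
\E F^{\sx\sx}=O(e^{-ct}).
\end{equation}
The leading term in Eq.~(\ref{eq:main}) has the form of the finite-size saturation value of Ref.~\cite{HBZ}, with $L$ replaced by $\sqrt{8\pi Dt}$, where $D=1/2$ is the diffusion constant of the circuit. Thus the correspondence between time and system size proposed in Ref.~\cite{BBCP} becomes an asymptotic equality once the light-cone width is replaced by this length.

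\subsection{Decomposition of the OTOC}

Let $A_0=A$ and $A_s=M_sA_{s-1}$. For a gate $g=(x,u)$ define the operator emitted at $g$,
\begin{equation}
d_g=(1-\Pi_g)\prod_{y<x}\Pi_{(y,u)}\,A_{u-1}.
\end{equation}
It is Hermitian and $\Pi_gd_g=0$. Moreover $A_{u-1}=A_u+\sum_xd_{(x,u)}$, and the terms are orthogonal. The gate $g$ leaves $A_u$ and every $d_{(y,u)}$ with $y>x$ invariant, while it averages $d_g$ to zero. Hence all cross terms vanish under $\cE_u$:
\begin{equation}
\cE_u[A_{u-1}]=[A_u]+\sum_x\cE_u[d_{(x,u)}].\label{eq:step}
\end{equation}
We treat $B$ in the same way, starting from the other end of the circuit. Let $B_w=M_{t+1-w}\cdots M_tB$, and let $d'_{g'}$ be the operator emitted by $B$ at the gate $g'=(x',u')$. Iterating Eq.~(\ref{eq:step}) for $A$ and then for $B$, and using Eq.~(\ref{eq:adj}), we obtain the exact identity $\E F^{AB}(t)=F_1+F_2+F_3$, with
\begin{align}
F_1&=\langle A_tBA_tB\rangle,\\
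F_2&=\sum_{u=1}^t\sum_x\langle d_{(x,u)}B_{t+1-u}\,d_{(x,u)}B_{t+1-u}\rangle,\\
F_3&=\sum_{1\le u\le u'\le t}\ \sum_{x,x'}\Omega\big(\cE_{u'}\cdots\cE_u[d_{(x,u)}],[d'_{(x',u')}]\big).
\end{align}
In $F_1$ and $F_2$ one operator is a function of the charges. In $F_3$ two non-conserved operators meet.

\subsection{Estimate of the conserved part}

Expand operators in the orthonormal basis of unitary strings, made of Pauli matrices on the qubits and clock-and-shift matrices on the qudits. Let $\|X\|_*$ be the sum of the moduli of the coefficients, so that $\|X\|\le\|X\|_*$. For a function $f$ of the charges write $f=\sum_T\hat f(T)\sz_T$, with $\sz_T=\prod_{y\in T}\sz_y$, and set
\begin{equation}
\epsilon(f)=\max_y\sum_{T\ni y}|\hat f(T)| .
\end{equation}

\begin{lemma}\label{lem:cons}
For all $q\ge1$ and $s\ge1$,
\begin{gather}
\|A_s\|_2^2=\frac{a^2}{\sqrt{4\pi s}}+O(s^{-1}),\qquad \epsilon(A_s)\le Cs^{-1/2},\label{eq:cons}\\
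\sum_x\|d_{(x,s)}\|_*^2\le Cs^{-3/2},\qquad \sum_xx^2\|d_{(x,s)}\|_*^2\le Cs^{-1/2}.\label{eq:emit}
\end{gather}
The same bounds hold for $B$, with positions measured from $x_0$ and layers counted from the other end.
\end{lemma}

The proof is in Appendix~\ref{app:walk}. The next lemma says that a well-spread function of the charges almost commutes with other operators.

\begin{lemma}\label{lem:fact}
Let $f$ be a real traceless function of the charges. Let $X$ be Hermitian, and suppose that each string in its expansion flips at most $k$ qubits. Then
\begin{equation}
|\langle XfXf\rangle-\langle X^2\rangle\langle f^2\rangle|\le2(k+1)\,\epsilon(f)^2\|X\|_*^2 .
\end{equation}
\end{lemma}

\begin{proof}
Put $\epsilon=\epsilon(f)$. Since $\hat f(\emptyset)=0$, every coefficient obeys $|\hat f(T)|\le\epsilon$. For strings $P,P'$ we have $\langle PfP'^\dagger f\rangle=\langle PP'^\dagger f'f\rangle$, where $f'=P'fP'^\dagger$. The coefficients of $f'$ are those of $f$ up to signs, and a sign can change only if $T$ contains a qubit flipped by $P'$. For $P=P'$ the trace therefore differs from $\langle f^2\rangle$ by at most $2k\epsilon^2$.

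For $P\ne P'$ it vanishes unless $PP'^\dagger$ is proportional to $\sz_S$ with $S\ne\emptyset$. Its modulus is then at most $\sum_T|\hat f(T)\hat f(T\triangle S)|\le2\epsilon^2$, because a fixed site of $S$ belongs to one of $T$ and $T\triangle S$. Summing over $P$ and $P'$ proves the claim.
\end{proof}

The two lemmas give at once
\begin{equation}
F_1=\frac{a^2\langle B^2\rangle}{\sqrt{4\pi t}}+O(t^{-1}).\label{eq:F1}
\end{equation}
In $F_2$ we may take $k=0$ for $u\ge2$, and $k=2r+3$ for $u=1$. Let $e_u=\sum_x\|d_{(x,u)}\|_2^2\le Cu^{-3/2}$ and $w=t+1-u$. Then
\begin{equation}
F_2=\sum_{u=1}^t\left[\frac{b^2e_u}{\sqrt{4\pi w}}+O(u^{-3/2}w^{-1})\right].
\end{equation}
The error terms sum to $O(t^{-1})$. So does the change caused by replacing $w^{-1/2}$ with $t^{-1/2}$: its terms are $O(u^{-1/2}t^{-3/2})$ for $u\le t/2$ and $O(t^{-3/2}w^{-1/2})$ for $u>t/2$. Finally $\sum_ue_u=\langle A^2\rangle-\|A_t\|_2^2$, and hence
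\begin{equation}
F_2=\frac{b^2\langle A^2\rangle}{\sqrt{4\pi t}}+O(t^{-1}).\label{eq:F2}
\end{equation}

\subsection{Emergence of diffusive relaxation}

It remains to bound $F_3$. The following estimate, proved in Sec.~\ref{sec:noncons}, holds however large the supports of the two operators are.

\begin{proposition}\label{prop:key}
For $q\ge2$ there are $v_1,C>0$, depending only on $q$, with the following property. Let $g=(x,u)$ and $g'=(x',u')$, with $n=u'-u\ge1$ and $|x-x'|\le v_1n$. If $\Pi_gX=0$ and $\Pi_{g'}Y=0$, then
\begin{equation}
|\Omega(\cE_{u'}\cdots\cE_u[X],[Y])|\le Cn^{-3/2}\|X\|^2\|Y\|^2 .
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Take $v=v_1/4$ and assume that $t$ is large. In $F_3$ put $n=u'-u$ and $w=t+1-u'$, so that $u+n+w=t+1$. Each term is trivially bounded by $\|d_g\|_*^2\|d'_{g'}\|_*^2$. By Eq.~(\ref{eq:emit}) these weights, summed over $x$ and $x'$, give at most $C(uw)^{-3/2}$. We shall use repeatedly that
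\begin{equation}
\sum_{u+w=N}(uw)^{-3/2}\le CN^{-3/2}.\label{eq:conv}
\end{equation}
We split the terms into three classes.

First, suppose $n\le2|x_0|/v_1$. Then $n\le t/2$, and the trivial bound gives a total of at most $C(1+|x_0|)t^{-3/2}$.

Second, suppose $n>2|x_0|/v_1$ and $|x-x'|\le v_1n$. By Proposition~\ref{prop:key} the total is at most $C\sum(unw)^{-3/2}\le Ct^{-3/2}$.

In all remaining terms $|x|+|x'-x_0|>v_1n/2$. Chebyshev's inequality and Eq.~(\ref{eq:emit}) bound their weight, at given $u$ and $w$, by $C(uw)^{-3/2}\min(1,t/n^2)$. For $n\le t/2$, Eq.~(\ref{eq:conv}) gives a total of at most $Ct^{-3/2}\sum_n\min(1,t/n^2)\le C/t$. For $n>t/2$ the total is at most $Ct^{-1}\sum_{u,w}(uw)^{-3/2}\le C/t$.

Thus $|F_3|\le C(t^{-1}+|x_0|t^{-3/2})$. Together with Eqs.~(\ref{eq:F1}) and (\ref{eq:F2}) this proves Eq.~(\ref{eq:main}).
\end{proof}

\section{Relaxation of non-conserved operators}\label{sec:noncons}

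We show that the OTOC is small when two operators act nontrivially on many common qudits, and then that this is very likely to happen.

\subsection{Suppression by overlapping supports}

Define linear maps on ensembles by $\sL[X]=XX^\dagger$ and $\sR[X]=X^\dagger X$, and let
\begin{equation}
\Gamma(\rho,\rho')=\tfrac12\langle\sR\rho\;\sL\rho'\rangle+\tfrac12\langle\sL\rho\;\sR\rho'\rangle\ge0 .
\end{equation}
Since $|\langle XYX^\dagger Y^\dagger\rangle|\le\frac12(\|XY\|_2^2+\|YX\|_2^2)$, we have $|\Omega|\le\Gamma$. Also $\langle\sL\rho\rangle=\langle\sR\rho\rangle=\Tr\rho$ and
\begin{equation}
\sL\cE_g\rho=\Pi_g\sL\rho,\qquad\sR\cE_g\rho=\Pi_g\sR\rho .\label{eq:marg}
\end{equation}
In particular, the bounds $\sL\rho\le1$ and $\sR\rho\le1$ are preserved by the evolution.

On one qudit let $\tau$ be the uniform mixture of $[W]$ over the $q^2-1$ non-identity clock-and-shift matrices $W$. This is the normalized projector on the traceless operators, and $\sL\tau=\sR\tau=1$. Because $\sum_{W\ne1}WYW^\dagger=-Y$ for traceless $Y$, we have $\Omega(\tau,\tau)=-1/(q^2-1)$, whereas $\Omega(\tau,[1])=\Omega([1],\tau)=\Omega([1],[1])=1$.

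Say that an ensemble has \emph{type} $S$ if it is the tensor product of an arbitrary ensemble on the qubits, of $\tau$ on each qudit in $S$, and of $[1]$ on the other qudits. The maps $\Omega,\sL,\sR$ factorize over tensor products. For ensembles of types $S$ and $S'$, and $q\ge2$, it follows that
\begin{equation}
|\Omega(\rho,\rho')|\le3^{-|S\cap S'|}\,\Gamma(\rho,\rho').\label{eq:overlap}
\end{equation}

\subsection{Percolation in the averaged dynamics}

For $\alpha=(j,l)\in\{0,1,2\}^2$, let $\cK_\alpha$ be the space of traceless operators on the two sites of a gate with $X=P_jXP_l$. Under the gate group these nine spaces are irreducible, nontrivial and pairwise inequivalent. Together with the range of $\Pi_g$ they span all two-site operators. Let $\Pi_\alpha$ project on $\cK_\alpha$ and put $\omega_\alpha=\Pi_\alpha/\dim\cK_\alpha$. Schur's lemma gives
\begin{equation}
\cE_g\rho=\Pi_g\rho\,\Pi_g+\sum_\alpha\Tr_g(\Pi_\alpha\rho)\otimes\omega_\alpha ,\label{eq:schur}
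\end{equation}
where $\Tr_g$ is the partial trace over the two-site factor of $\cK$.

Let $h\in\{0,1\}^2$ indicate which of the two qudits carry a traceless operator rather than the identity. Splitting $\cK_\alpha$ accordingly gives $\omega_\alpha=\sum_h\nu_\alpha(h)\omega_{\alpha h}$, where each $\omega_{\alpha h}$ is a normalized projector of definite type. Let $\beta$ be the law of two independent bits, each equal to $1$ with probability
\begin{equation}
p=1-q^{-2}\ge3/4 .
\end{equation}
Among all operators with $X=P_jXP_l$, those with pattern $h$ make up a fraction $\beta(h)$ of the dimension. Passing to $\cK_\alpha$ removes at most the direction $P_j$, which has $h=00$. Hence $\nu_\alpha(h)\ge\beta(h)$ for $h\ne00$.

We can therefore sample $h\sim\nu_\alpha$ by first drawing $\xi\sim\beta$, \emph{independently of $\alpha$}, and then drawing $h$ from a kernel $\kappa_\alpha(h|\xi)$ supported on $h\ge\xi$. Explicitly, $h=\xi$ if $\xi\ne00$, and $\kappa_\alpha(h|00)=[\nu_\alpha(h)-\beta(h)]/\beta(00)$ for $h\ne00$, with the remaining probability on $h=00$.

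This turns Eq.~(\ref{eq:schur}) into a measurement on $\cK$. At each gate we draw $\xi_g\sim\beta$ and then obtain one of the outcomes
\begin{align}
\text{idle:}\quad&\rho\mapsto\Pi_g\rho\,\Pi_g,\\
\text{active, with pattern $h$:}\quad&\rho\mapsto\sum_\alpha\kappa_\alpha(h|\xi_g)\,\Tr_g(\Pi_\alpha\rho)\otimes\omega_{\alpha h},
\end{align}
with probabilities given by the normalized traces. The list of all $\xi_g$ and all outcomes is the \emph{record} $\gamma$. The averaged ensemble is a sum $\sum_\gamma\rho_\gamma$, where $\Tr\rho_\gamma$ is the initial trace times the probability of $\gamma$.

Regard the gates as the vertices of an oriented square lattice. The two sites of $(x,s)$ are its outgoing edges, leading to $(x\mp1,s+1)$. Call an edge open if its bit in $\xi_g$ is $1$. The record has three properties.

(R1) Edges are open independently, with probability $p$. The $\xi_g$ of a given layer and of all later layers are independent of the earlier record, and of which gates in the given layer are active. Indeed, the probability of the outcome ``idle'' does not involve $\xi_g$.

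(R2) After each layer, $\rho_\gamma$ has a definite type $S_\gamma$, and $\Pi_g\rho_\gamma=0$ for every active gate $g$ of that layer. An open edge leaving an active gate belongs to $S_\gamma$. The gate that it enters is then active, since the range of $\Pi_g$ is trivial on the qudits. Activity thus propagates along open paths.

(R3) Let $\rho^\xi$ be the ensemble obtained by fixing all $\xi_g$ and summing over outcomes. Then $\sL\rho^\xi$ and $\sR\rho^\xi$ do not depend on $\xi$. To see this, note that $\omega_{\alpha h}$ is invariant under number-conserving two-qubit unitaries and under single-qudit unitaries. These act irreducibly on the range of each $P_j$, so $\sL\omega_{\alpha h}=P_j/\langle P_j\rangle$ and $\sR\omega_{\alpha h}=P_l/\langle P_l\rangle$ for every $h$. Equation~(\ref{eq:marg}) therefore holds for each fixed $\xi_g$.

The critical probability of oriented bond percolation on this lattice is at most $2/3$ \cite{Liggett95}, so the process is supercritical. Let $\eta_s$ be the set of positions reached after $s$ steps from a vertex at position $0$. Let $\hat\eta_s$ be the set reached from the whole layer of that vertex. We use the following standard facts, valid throughout the supercritical phase \cite{Durrett}.

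(P1) The cluster of a vertex is infinite with probability $\theta>0$, and $\Pp(\eta_s\ne\emptyset,\ \text{cluster finite})\le Ce^{-cs}$.

(P2) For some $0<v_0\le1$, $\Pp(\eta_s\ne\emptyset,\ \eta_s\not\supset\hat\eta_s\cap[-v_0s,v_0s])\le Ce^{-cs}$. This combines the identity $\eta_s=\hat\eta_s\cap[\min\eta_s,\max\eta_s]$ with the large-deviation bound for the edges of the cluster.

(P3) For any finite set $V$ of vertices $s$ steps from the initial layer, $\Pp(\hat\eta_s\cap V=\emptyset)\le Ce^{-c|V|}$. This is the dual form of the bound on extinction from the set $V$.

\subsection{Control of backflow}

An open cluster may die, and the operator may then return to a function of the charges. The next lemma shows that it is unlikely to remain one for long. For $g=(x,s)$, let row $j$ of its \emph{cone} consist of the gates $(y,s+j)$ with $|y-x|\le j$. Let $N_j$ be the product of their projections $\Pi$.

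\begin{lemma}\label{lem:idle}
For all $n\ge1$ and all operators $X$ with $\Pi_gX=0$,
\begin{equation}
\|N_n\cdots N_1X\|_2^2\le Cn^{-3/2}\|X\|_2^2 .
\end{equation}
\end{lemma}

The proof is in Appendix~\ref{app:idle}. Suppose now that $g$ is active, and condition on the record up to and including its layer. Later gates outside the cone of $g$ act neither on the sites of $g$ nor on those of an earlier gate of the cone. They can be applied first, and they preserve $\Pi_g\rho=0$. By Lemma~\ref{lem:idle},
\begin{equation}
\Pp(\text{rows $1,\dots,n$ of the cone of $g$ are idle}\mid\text{past})\le Cn^{-3/2}.\label{eq:idle}
\end{equation}

\begin{lemma}\label{lem:escape}
Start the record at the layer of $g$, from $[X]$ with $\Pi_gX=0$, and continue it indefinitely. With probability at least $1-C\ell^{-3/2}$, rows $0,\dots,\ell$ of the cone of $g$ contain an active gate whose open cluster is infinite.
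\end{lemma}

\begin{proof}
We use a restart argument. The gate $g_0=g$ is active. Attempt $i$ follows the open cluster of an active gate $g_i$ and succeeds if that cluster is infinite. Otherwise let $\tilde g_i$ be the leftmost gate in the last layer of the cluster. It is active by (R2), and it is identified by the record up to its own layer. Let $g_{i+1}$ be the leftmost active gate in the first row $j\ge1$ of the cone of $\tilde g_i$ that contains one.

By (R1), given the information used to select $g_i$, its cluster has the unconditioned percolation law. Attempt $i$ is therefore made with probability at most $(1-\theta)^i$. Given that it is made, (P1) and Eq.~(\ref{eq:idle}) show that it fails and takes more than $s$ layers to reach $g_{i+1}$ with probability at most $Cs^{-3/2}$.

If no successful attempt starts within $\ell$ rows, some failed attempt $i$ takes more than $\ell/[2(i+1)^2]$ layers, because $\sum_{i\ge0}1/[2(i+1)^2]<1$. The probability of this is at most $C\ell^{-3/2}\sum_i(1-\theta)^i(i+1)^3$.
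\end{proof}

\subsection{Decay of the non-conserved part}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
We may assume that $\|X\|=\|Y\|=1$ and that $n$ is large. Cut the circuit after the layer $m=u+\lfloor n/2\rfloor$. By Eq.~(\ref{eq:adj}) we must bound $\Omega(\rho,\rho')$, where
\begin{equation}
\rho=\cE_m\cdots\cE_u[X],\qquad\rho'=\cE_{m+1}\cdots\cE_{u'}[Y].
\end{equation}
Decompose each side into records, with independent variables $\xi$ and $\xi'$. On the side of $Y$ the lattice is oriented towards decreasing layer number.

Set $v_1=v_0/10$ and let $J$ be the set of sites within $v_1n$ of $x$. Let $\hat S$ be the set of sites at the cut that are final edges of open paths starting anywhere in layer $u$. Define $\hat S'$ in the same way from layer $u'$. Call $\gamma$ \emph{good} if $S_\gamma\supset\hat S\cap J$, and $\gamma'$ good if $S_{\gamma'}\supset\hat S'\cap J$.

We first show that bad records are rare. By Lemma~\ref{lem:escape}, except with probability $Cn^{-3/2}$, some active gate in the first $v_1n$ rows of the cone of $g$ has a cluster that reaches the cut. There are $O(n^2)$ candidates for this gate. Each is at least $2n/5-1$ steps from the last layer before the cut, and within $3v_1n+1$ in position of every gate of that layer meeting $J$. The same is true on the side of $Y$.

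Apply (P2) to all candidates. Except with probability $Cn^2e^{-cn}$, each candidate whose cluster reaches the cut also reaches every site of $\hat S\cap J$. Here we used that a path starting in layer $u$ passes through the layer of the candidate. By (R2) the record is then good. Hence the sums over bad records obey
\begin{equation}
\Tr\rho_{\rm bad}+\Tr\rho'_{\rm bad}\le Cn^{-3/2}.\label{eq:bad}
\end{equation}

Next apply Eq.~(\ref{eq:overlap}) to each pair of records. For a good pair, replace $S_\gamma\cap S_{\gamma'}$ by its subset $\hat S\cap\hat S'\cap J$. Since $\Gamma\ge0$, the resulting sum can be extended to all pairs:
\begin{equation}
|\Omega(\rho,\rho')|\le\Gamma(\rho_{\rm bad},\rho')+\Gamma(\rho,\rho'_{\rm bad})+\E_{\xi,\xi'}\Big[3^{-|\hat S\cap\hat S'\cap J|}\,\Gamma(\rho^\xi,\rho'^{\xi'})\Big].\label{eq:three}
\end{equation}
By Eq.~(\ref{eq:marg}), the operators $\sL\rho,\sR\rho,\sL\rho',\sR\rho'$ are all at most $1$. The first two terms are therefore bounded by Eq.~(\ref{eq:bad}). In the third, (R3) gives $\Gamma(\rho^\xi,\rho'^{\xi'})=\Gamma(\rho,\rho')\le1$, which leaves a classical expectation.

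For every $0<\lambda<1$ there is $c_\lambda>0$ such that, for all finite sets $K$ of sites,
\begin{equation}
\E\,\lambda^{|\hat S\cap K|}\le Ce^{-c_\lambda|K|}.\label{eq:laplace}
\end{equation}
Indeed, $K$ meets at least $|K|/2$ gates of layer $m$. Choose one site of $K$ in each. Mark the gate if that edge is open and an independent coin with success probability $1-\lambda$ succeeds. The left side of Eq.~(\ref{eq:laplace}) is at most the probability that no marked gate is reached from layer $u$. The marks are independent of the earlier edges, so (P3) bounds this probability by $C[1-p(1-\lambda)(1-e^{-c})]^{|K|/2}$.

Use Eq.~(\ref{eq:laplace}) first for $\hat S$, with $K=\hat S'\cap J$ and $\lambda=1/3$. Then use it for $\hat S'$, with $K=J$ and $\lambda=e^{-c_{1/3}}$. The third term in Eq.~(\ref{eq:three}) is thus at most $Ce^{-cn}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
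The ensemble $[A]$ is supported on eigenspaces of the commutator with $Q$ that have nonzero eigenvalue. Every outcome preserves this property, because $\Pi_g$ and the $\Pi_\alpha$ commute with that commutator and each $\cK_\alpha$ lies in one of its eigenspaces. A completely idle layer would produce a function of the charges, which commutes with $Q$. Every layer therefore contains an active gate, necessarily within the light cone of $A$.

In the restart argument, take for $g_0$ the leftmost active gate of layer $1$, and for $g_{i+1}$ the leftmost active gate in the layer following $\tilde g_i$. Let $T$ be the number of layers used by an attempt. By (P1), $\E[e^{cT};\text{failure}]<1$ for small $c>0$. Consequently, a successful attempt starts within $\ell$ layers with probability at least $1-Ce^{-c\ell}$. The same holds for $B$.

Now repeat the preceding proof with $u=1$, $u'=t$, $x=0$ and $x'=x_0$, using the light cones of $A$ and $B$. Distances change by at most $r+1$, and the right side of Eq.~(\ref{eq:bad}) becomes $Ce^{-ct}$.
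\end{proof}

\section{Conclusions}\label{sec:concl}

We have shown that slow relaxation of OTOCs in the presence of a conserved quantity can be established without ETH. For general dynamics, an average of OTOCs over probes of logarithmic size is bounded below by the inverse transport volume. For number-conserving random circuits with $q\ge2$, the $1/t$ estimate of Ref.~\cite{BBCP} is replaced by a proved $t^{-1/2}$ law with an explicit amplitude. The fast relaxation of charged operators is proved as well.

Theorem~\ref{thm:main} concerns the circuit average, and we have not bounded the fluctuations between realizations. Its analogue for Hamiltonians remains open, as does the case $q=1$ simulated in Refs.~\cite{BBCP,RPK}. For $q=1$ only Proposition~\ref{prop:key} is missing from the proof of part (a). Fully polarized regions, which also slow down charged correlators \cite{MJG}, then obstruct a uniform comparison with percolation.

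One bound with the diffusive exponent does survive at $q=1$. Let $\mathcal D$ be the projection in Eq.~(\ref{eq:mazur}), for any $k=\lceil\log_4t\rceil$ qubits. Convexity and Eq.~(\ref{eq:cons}) give $\E\|\mathcal DA(t)\|_2^2\ge\|A_t\|_2^2-k\,\epsilon(A_t)^2$. The mean of $\E F^{AB}(t)$ over the non-identity Pauli strings on these qubits is therefore at least $a^2/\sqrt{4\pi t}-O(t^{-1}\log t)$.

\appendix

\section{Diffusion of the conserved part}\label{app:walk}

A walker crosses a layer by moving to either site of its gate with probability $1/2$. Two walkers in different gates choose independently. Two walkers in the same gate choose the same site, and stay together afterwards.

By Eq.~(\ref{eq:swap}), a layer $M$ acts on functions of the charges as the average of a random product $\pi$ of disjoint swaps. We have $(1-\sw_{yz})\pi=\pi(1-\sw_{\pi y,\pi z})$. Also $(1-\sw_{yz})M=0$ if $y$ and $z$ share a gate. For any norm that is invariant under permutations of the sites, it follows that
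\begin{equation}
\|(1-\sw_{yz})Mf\|\le\E\|(1-\sw_{y'z'})f\|,\label{eq:grad}
\end{equation}
where $y',z'$ are the positions of the walkers after the layer and $\sw_{yy}=1$.

Start two walkers on the sites of a gate $(x,s)$. Let $y_n^-\le y_n^+$ be their positions after crossing the next $n\ge1$ layers, in either direction. The labels of the gates they visit are coalescing simple random walks started at $x\mp1$. In particular, $y_n^+$ has the same law as $y_n^-+2$. With $\mathcal A_n$ the event $y_n^-\ne y_n^+$,
\begin{equation}
\max_y\Pp(y_n^\pm=y)\le Cn^{-1/2},\qquad\Pp(\mathcal A_n)\le Cn^{-1/2},\qquad\E[(y_n^\pm-x)^2;\mathcal A_n]\le Cn^{1/2}.\label{eq:walk}
\end{equation}
The first two bounds are the usual ones for simple random walks. For the third, half the gap between the labels is a lazy walk $G_n$, started at $1$ and absorbed at $0$, so $\E G_n^2=1+\frac12\sum_{i<n}\Pp(G_i>0)\le Cn^{1/2}$. Given the history of the gap up to coalescence, the displacement of the midpoint is a sum of at most $n$ independent signs. On $\mathcal A_n$ it contributes at most $n\Pp(\mathcal A_n)$.

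\begin{proof}[Proof of Lemma~\ref{lem:cons}]
Bounded values of $s$ are trivial. The operator $A_1$ is a traceless function of the charges in $I=[-r-1,r+1]$, with $\|A_1\|_*\le C$ and $\sum_y\hat A_1(\{y\})=a$. Each further layer moves the set $T$ of a monomial $\sz_T$ by random swaps, and each element of $T$ moves as a walker. This gives $\epsilon(A_s)\le Cs^{-1/2}$ and $\|A_s\|_*\le C$. Monomials of different degrees remain orthogonal.

For degree one, take two sites whose first gates are $j$ gates apart. After $n$ layers their averaged $\sz$ operators have inner product
\begin{equation}
2\cdot4^{-n}\binom{2n-2}{n-1+j}=\frac1{\sqrt{4\pi n}}+O(n^{-3/2})
\end{equation}
at fixed $j$. The degree-one part of $A_s$ thus has squared norm $a^2/\sqrt{4\pi s}+O(s^{-3/2})$.

For higher degrees we use the negative correlations of exclusion processes \cite{LiggettBook}: the moved set obeys $\Pp(y,z\in T)\le\Pp(y\in T)\Pp(z\in T)$ for $y\ne z$. Here this follows by induction on the layers. If $y$ and $z$ lie in different gates, both sides are averaged over the same four pairs. If they share a gate, the left side is unchanged and the right side does not decrease. Hence $|\hat A_s(T)|\le C/s$ for $|T|\ge2$. Since $\|A_s\|_*\le C$, these terms contribute $O(1/s)$ to $\|A_s\|_2^2$. This proves Eq.~(\ref{eq:cons}).

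Finally, $\|d_{(x,s)}\|_*\le\frac12\|(1-\sw_{x,x+1})A_{s-1}\|_*$. Apply Eq.~(\ref{eq:grad}) to the $n=s-2$ layers $s-1,\dots,2$. This gives $\|d_{(x,s)}\|_*\le Cp_x$, where $p_x$ is the probability that $\mathcal A_n$ occurs and that at least one walker ends in $I$. The walkers must stay apart for the first $\lfloor n/2\rfloor$ layers, and one of them must then end in $I$, so $p_x\le C/s$. Translation invariance and Eq.~(\ref{eq:walk}) give $\sum_xp_x\le Cs^{-1/2}$ and $\sum_xx^2p_x\le Cs^{1/2}$. Multiplying these two sums by $\max_xp_x$ proves Eq.~(\ref{eq:emit}).
\end{proof}

\section{Probability of an idle cone}\label{app:idle}

\begin{proof}[Proof of Lemma~\ref{lem:idle}]
We may assume $n\ge3$, and we bound the adjoint map. For an arbitrary operator $f$ put $f_j=N_{j+1}\cdots N_nf$. It suffices to show that
\begin{equation}
\Delta:=\|(1-\Pi_g)f_0\|_2^2\le Cn^{-3/2}\|f\|_2^2 .
\end{equation}
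For $j<n$, the operator $f_j$ depends only on the charges at the sites of row $n$, although it is arbitrary elsewhere. Equations~(\ref{eq:swap}) and (\ref{eq:grad}) therefore apply inside the cone.

Fix $1\le j\le n-2$ and run the two walkers from $g$ through rows $1,\dots,j$. The swap $\sw_{yz}$ is a product of adjacent swaps in which each bond between $y$ and $z$ appears at most twice. By Eq.~(\ref{eq:grad}) and the triangle inequality,
\begin{equation}
\|(1-\sw_g)f_0\|_2\le2\sum_y\Pp(y_j^-\le y<y_j^+)\,\|(1-\sw_{y,y+1})f_j\|_2 .
\end{equation}
The probability equals $\Pp(y_j^-\le y)-\Pp(y_j^+\le y)=\Pp(y_j^-\in\{y-1,y\})$. Its squares sum to at most $Cj^{-1/2}$. The bonds that occur belong to row $j$ or to row $j+1$, and the latter contribute zero because $f_j=N_{j+1}f_{j+1}$. The Cauchy-Schwarz inequality gives
\begin{equation}
\Delta\le Cj^{-1/2}\sum_{g'\in\,{\rm row}\ j}\|(1-\Pi_{g'})f_j\|_2^2 .\label{eq:B1}
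\end{equation}

We bound the sum as in the proof of the detectability lemma \cite{AAV}. Let $g_0,\dots,g_{j+1}$ be the gates of row $j+1$, from left to right. Put $\phi_0=f_{j+1}$ and $\phi_{i+1}=\Pi_{g_i}\phi_i$, so that $\phi_{j+2}=f_j$. Let $g'$ be the gate of row $j$ that lies between $g_i$ and $g_{i+1}$. Its projection commutes with those of all the other gates of row $j+1$. Its bond also occurs in row $j+2$, so $(1-\Pi_{g'})f_{j+1}=0$, and hence $(1-\Pi_{g'})\phi_i=0$. Therefore
\begin{equation}
\|(1-\Pi_{g'})f_j\|_2^2\le\|(1-\Pi_{g'})\phi_{i+2}\|_2^2\le\|\phi_{i+2}-\phi_i\|_2^2=\|\phi_i\|_2^2-\|\phi_{i+2}\|_2^2 .
\end{equation}
Summing over $i=0,\dots,j$ bounds the sum in Eq.~(\ref{eq:B1}) by $2(\|f_{j+1}\|_2^2-\|f_j\|_2^2)$. Thus
\begin{equation}
j^{1/2}\Delta\le C\big(\|f_{j+1}\|_2^2-\|f_j\|_2^2\big).
\end{equation}
Summing over $j=1,\dots,n-2$ gives $n^{3/2}\Delta\le C\|f\|_2^2$.
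\end{proof}

\end{document}
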